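\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A mean value theorem for low moments of Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Dirichlet polynomial with arbitrary complex coefficients, supported on integers $n\le x$ with a typical factorization, and fix $0<q\le 1$. We show that its $2q$-th moment over $[T,2T]$ is at most a constant times its pseudomoment if $x\le T^{1-\eps}$, has the same order if $x\le T^{1/2-\eps}$, and is asymptotic to it if $x=T^{o(1)}$. The exponents $1$ and $1/2$ are best possible in general. The method also treats higher moments, Dirichlet characters, and the partial sums of Euler products studied by Gerspach and Lamzouri.
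\end{abstract}

\maketitle

\section{Introduction}

The mean square of a Dirichlet polynomial can be evaluated with no information about its coefficients. It is natural to ask whether the same is true of its other moments. For $x\ge2$, a nonzero complex sequence $a=(a_n)_{n\le x}$ and a real number $q>0$, put
\[
M_{2q}(a;T):=\frac1T\int_T^{2T}\Big|\sum_{n\le x}a_nn^{-it}\Big|^{2q}dt,
\qquad \Psi_{2q}(a):=\lim_{T\to\infty}M_{2q}(a;T).
\]
Following Conrey and Gamburd \cite{CG}, we call the limit a \emph{pseudomoment}. By the Bohr correspondence it equals $\E|\sum a_nX(n)|^{2q}$, where $X$ is a Steinhaus random multiplicative function: $X$ is completely multiplicative, and the $X(p)$ are independent and uniform on the unit circle. When $q$ is an integer, the theorem of Montgomery and Vaughan \cite{MV} gives
\begin{equation}\label{MVT}
M_{2q}(a;T)=\big(1+O(x^q/T)\big)\Psi_{2q}(a).
\end{equation}
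For other $q$ there is no finite expansion to which orthogonality applies.

Many non-integral pseudomoments are now understood. Harper \cite{Ha2} proved Helson's conjecture by showing that, for fixed $0<q<1$ and large $x$,
\begin{equation}\label{Helson}
\E\Big|\sum_{n\le x}X(n)\Big|^{2q}\asymp \Big(\frac{x}{\sqrt{\log\log x}}\Big)^q .
\end{equation}
On the critical line, let $a_n=g(n)/\sqrt n$, where $g$ is multiplicative and
\begin{equation}\label{gBound}
|g(n)|\le\min\big(Bn^{\theta},B^{\Omega(n)}\big)
\end{equation}
for some $B\ge1$ and $\theta<1/48$. Suppose also that for some $\alpha>0$,
\begin{equation}\label{gMean}
\sum_{p\le z}\frac{|g(p)|^2}{p}=\alpha\log\log z+O(1).
\end{equation}
Bondarenko, Heap and Seip \cite{BHS} proved that for every fixed $q>0$,
\begin{equation}\label{BHS}
\Psi_{2q}(a)\gg(\log x)^{q^2\alpha},
\end{equation}
and that this is sharp for $q>1/2$. Gerspach and Lamzouri \cite{GL} showed that it is sharp for $q\le1/2$ when $\alpha<1$. For powers of $\zeta$ with $\alpha>1$ and small $q$ the pseudomoments are larger \cite{BBSSZ}, and Gerspach \cite{Ge} found their exponents.

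At finite height, each example has needed its own argument. Harper proved the analogue of the upper bound in \eqref{Helson} for zeta and character sums in \cite{Ha3}, and the lower bound for $x\le T^{0.499}$ in \cite{Ha4}. His work allows suitable multiplicative weights. Dong, Wang, Zhang and Zhao \cite{DWZZ} obtained $M_{2q}\sim\Psi_{2q}$ for $1\le q\le2$ and $x\le\exp((\log T)^{c_0})$, with $c_0$ small, when $a$ is multiplicative, bounded by $1$ and unimodular on primes. These proofs all use the Euler product behind the coefficients.

We compare moments with pseudomoments at polynomial length, without assuming multiplicativity. For a small constant $c>0$, let $\ell$ be the completely additive function with
\[
\ell(p)=\Big(\frac{\log p}{\log x}\Big)^{c}.
\]
Since $\sum_{p\le x}\ell(p)/p\ll1$, we have $\sum_{n\le z}\ell(n)\ll z$ for $z\le x$. Hence $\ell(n)\le K$ for all but $O(x/K)$ integers $n\le x$. The simplest case of our main result is the following.

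\begin{corollary}\label{Typical}
For each $q>0$ there is $c\in(0,1)$ with the following property. Fix $K\ge1$ and $\eps>0$. Uniformly over all complex sequences $a$ supported on $\{n\le x:\ell(n)\le K\}$, we have
\begin{align*}
M_{2q}(a;T)&\ll\Psi_{2q}(a)&&\text{if } x^{\lceil q\rceil}\le T^{1-\eps},\\
M_{2q}(a;T)&\gg\Psi_{2q}(a)&&\text{if } x^{\lceil q\rceil}\le T^{1/2-\eps},\\
M_{2q}(a;T)&\sim\Psi_{2q}(a)&&\text{if } x=T^{o(1)}.
\end{align*}
\end{corollary}

Here and below $T$ is large, and implied constants depend only on the fixed parameters. We show in Section \ref{Sharp} that for $q=1/2$ the first bound fails at $x=T$ and the second fails at $x=T^{1/2+\eps}$.

For an unrestricted sequence, the comparison depends on how the pseudomoment responds to a small twist. For $\nu\ge0$ let $\lambda_\nu$ be completely multiplicative with $\lambda_\nu(p)=1+\nu\ell(p)$.

\begin{theorem}\label{Main}
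Fix $q>0$, $A\ge1$ and $\eps>0$. There is $c=c(q,A)\in(0,1)$ such that the following holds for every nonzero sequence $(a_n)_{n\le x}$. Put
\[
Z:=\sup_{\nu\ge0}\,e^{-\nu^A}\,\frac{\Psi_{2q}(a\lambda_\nu)}{\Psi_{2q}(a)}\ \ge1 .
\]
\begin{enumerate}
\item[(i)] If $x^{\lceil q\rceil}\le T^{1-\eps}$, then $M_{2q}(a;T)\ll Z\,\Psi_{2q}(a)$.
\item[(ii)] If $x^{\lceil q\rceil}\le T^{1/2-\eps}$, then $M_{2q}(a;T)\gg Z^{-4\lceil q\rceil/q}\,\Psi_{2q}(a)$.
\item[(iii)] If $(\log x/\log T)^c(\log 3Z)^2\to0$, then $M_{2q}(a;T)\sim\Psi_{2q}(a)$.
\end{enumerate}
\end{theorem}

The quantity $Z$ involves only the random model. With $A=2$ one always has $\log Z\ll(\log x)^2$, so $M_{2q}\sim\Psi_{2q}$ for \emph{every} sequence when $x\le\exp((\log T)^{c/6})$.

For coefficients of moderate size we need no condition on the support. Any logarithmic saving over square-root cancellation in the random model appears at finite height with the same exponent.

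\begin{corollary}\label{Bounded}
Fix $0<q\le1$ and $\eps,\eta>0$. Suppose either that $|a_n|\le1$ and $V=x$, or that $|a_n|\le|g(n)|/\sqrt n$ with $g$ as in \eqref{gBound} and $V=\exp(\sum_{p\le x}|g(p)|^2/p)$. Write $\Psi_{2q}(a)=V^q/\Delta$, and assume that $\Delta\ll(\log x)^{O(1)}$. Then
\begin{align*}
M_{2q}(a;T)&\ll V^q\Delta^{-1+\eta}&&\text{if }x\le T^{1-\eps},\\
M_{2q}(a;T)&\gg V^q\Delta^{-1-\eta}&&\text{if }x\le T^{1/2-\eps}.
\end{align*}
\end{corollary}

The hypothesis on $\Delta$ holds for $a_n=g(n)/\sqrt n$, since $\Psi_{2q}(a)\ge|a_1|^{2q}=1$. Thus the exponents found in \cite{Ge}, with their phase transitions, are also those of the true moments for $x\le T^{1/2-\eps}$. In a range that contains the one in \cite{GL} there is no loss at all.

\begin{corollary}\label{Euler}
Let $a_n=g(n)/\sqrt n$, where $g$ satisfies \eqref{gBound} and \eqref{gMean}. Fix $0<q\le1$ with $\alpha(1-q)<1$. Then
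\[
M_{2q}(a;T)\asymp(\log x)^{q^2\alpha}\qquad(x\le T^{1/2-\eps}).
\]
The upper bound holds for $x\le T^{1-\eps}$, and $M_{2q}(a;T)\sim\Psi_{2q}(a)$ if $x=T^{o(1)}$.
\end{corollary}

All four results also hold for $\varphi(T)^{-1}\sum_{\chi\bmod T}|\sum a_n\chi(n)|^{2q}$, where $T$ is any large integer and $a_n=0$ whenever $(n,T)>1$. We do not know whether $Z$ can be removed from Theorem \ref{Main}. For $a_n=1$, Corollary \ref{Bounded} is weaker than \cite{Ha3,Ha4} by a factor $(\log\log x)^{o(1)}$, and we make no claim of uniformity in $q$.

To prove the theorem, write $f=\sum a_nX(n)$. We bound $|f|^2/(s+|f|^2)$ from both sides by quadratic expressions in a short polynomial, as in Selberg's sieve. That polynomial is obtained by smoothing and truncating a function in the random model. The smoothing replaces $|f|^2$ by a Poisson integral, which we then convert into the twist $\lambda_\nu$.

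Several ingredients come from earlier work. Our upper bound sieve is a case of interpolation with change of measure \cite{SW}. The splitting of the primes follows the Brun--Hooley sieve and its use in \cite{Ha1,RS}, and averaging over the largest primes first is taken from \cite{Ha2}. Lemmas \ref{Noise} and \ref{Tail} are relatives of Weissler's inequalities \cite{We}, iterated over the primes as in \cite{Ba}. Poisson integrals of $|f|^2$ appear in \cite{ABS,AB}, and noise is combined with limited independence in \cite{HLV}.

\section{Preliminary results}

Only finitely many primes occur in any argument, so functions of $X$ live on a finite-dimensional torus. A \emph{polynomial} is a finite sum $f=\sum b_nX(n)$. We allow the $b_n$ to lie in a Hilbert space with norm $|\cdot|$. For completely multiplicative $\lambda$ we write $f_\lambda=\sum b_n\lambda(n)X(n)$. The first lemma is a form of Hardy's convexity theorem.

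\begin{lemma}\label{Convex}
Let $q>0$ and let $f\ne0$ be a scalar polynomial. For positive $\lambda$, the quantity $\log\E|f_\lambda|^{2q}$ is a convex function of $(\log\lambda(p))_p$, and is non-decreasing in each variable. If $\lambda\ge1$, and $\lambda(n)\le\Lambda$ whenever $b_n\ne0$, then $\E|f_\lambda|^{2q}\le\Lambda^{2q}\E|f|^{2q}$.
\end{lemma}

\begin{proof}
For positive $\lambda',\lambda$, the function $s\mapsto\log\E|f_{\lambda'\lambda^s}|^{2q}$ is subharmonic on $\mathbb C$. By rotation invariance it depends only on $\operatorname{Re}s$, so it is convex on $\mathbb R$. If $\lambda\ge1$, it is bounded above as $s\to-\infty$ and is at most $2qs\log\Lambda+O(1)$ as $s\to+\infty$. Its slope therefore lies in $[0,2q\log\Lambda]$.
\end{proof}

The \emph{Poisson operator} $P$ with radii $r_p\in[0,1]$ multiplies $\prod_pX(p)^{v_p}$, where $v_p\in\mathbb Z$, by $\prod_pr_p^{|v_p|}$. Radius $0$ means averaging over $X(p)$, and radius $1$ leaves that variable alone. The operator is self-adjoint, and $Pu(X)=\E_\xi u(X\xi)$ for a random point $\xi$ of the torus.

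In particular $P|f|^2=|\tilde f|^2$, where $\tilde f=\sum b_n\xi(n)X(n)$ is a polynomial whose coefficients are square-integrable functions of $\xi$. The map $f\mapsto\tilde f$ commutes with $f\mapsto f_\lambda$. This lets us apply inequalities to one prime, or one set of primes, at a time.

\begin{lemma}\label{Noise}
Let $0<q\le1$ and $\beta=1/(5+2/q)$. There is $C=C(q)\ge1$ such that, for every polynomial $f$ and every Poisson operator $P$,
\[
\E\big[(P|f|^2)^q\big]\le\E|f_\lambda|^{2q},\qquad\text{where }\lambda(p)=1+C(1-r_p)^\beta .
\]
\end{lemma}

\begin{proof}
By the preceding remark it suffices to treat one variable $z$ and one radius $r<1$. Put $\rho=1/\lambda$, $\delta=1-\rho$ and $G(z)=f(\lambda z)$. We may assume that $|G|^{2q}$ has mean $1$ on the unit circle.

Let $h$ be the outer function with $|h|=|G|^q$ on the circle, and write $G=Ih^{1/q}$. Since $\log|G|$ is subharmonic, $|I|\le1$ in the disc, and $|I|=1$ almost everywhere on the circle. So both $h$ and $I$ have $H^2$ norm $1$. Set
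\[
s=\max\big(1-|h(0)|^2,\ 1-|I(0)|^2\big).
\]
Let $|w|\le\rho$. Cauchy--Schwarz applied to the Taylor series gives $|h(w)|^2\le1/\delta$ and $|h'(w)|^2,|I'(w)|^2\le s/\delta^3$. Hence
\begin{equation}\label{Derivative}
|G'(w)|^2\le4q^{-2}s\,\delta^{-3-1/q}.
\end{equation}

The Poisson kernel at $w$ lies between $\delta/2$ and $2/\delta$, and so does the Poisson integral $U(w)$ of $|h|^2$. For $\phi\in\{h,I\}$, the Poisson integral of $|\phi|^2$ at $w$ exceeds $|\phi(w)|^2$ by that of $|\phi-\phi(w)|^2$, which is at least $\frac\delta2(1-|\phi(0)|^2)$. Therefore $|I(w)|^2$ and $|h(w)|^2/U(w)$ are both at most $1$, and one of them is at most $1-\delta^2s/4$. It follows that
\begin{equation}\label{Gain}
|G(w)|^2\le U(w)^{1/q}(1-\delta^2s/4)\le U(w)^{1/q}-(\delta/2)^{2+1/q}s .
\end{equation}

Now let $|z|=1$. The mean of $f(z\xi)$ is $f(rz)$, and $\E_\xi|\xi-1|^2=2(1-r)$. Thus
\begin{align*}
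P|f|^2(z)&\le|f(rz)|^2+\E_\xi|f(z\xi)-f(z)|^2\\
&\le|G(\rho rz)|^2+2(1-r)\rho^2\max_{|w|\le\rho}|G'(w)|^2 .
\end{align*}
By \eqref{Derivative} and \eqref{Gain} this is at most $U(\rho rz)^{1/q}$, provided that
\[
2^{5+1/q}q^{-2}(1-r)\rho^2\le\delta^{1/\beta}.
\]
This condition holds for large $C$. Indeed, if $\lambda\le2$ then $\delta\ge\frac C2(1-r)^\beta$, while if $\lambda>2$ then $\delta>1/2$ and $(1-r)\rho^2\le C^{-2}$. Finally, $U(\rho rz)$ has mean $U(0)=1$ over $z$.
\end{proof}

The next lemma will control the error made in truncating a Poisson operator.

\begin{lemma}\label{Tail}
Let $0<\sigma\le1$ and let $\cP$ be a set of primes. Let $P$ have radius $e^{-\sigma}$ on $\cP$, and let $\tau(p)=2/\sqrt\sigma$ on $\cP$. Elsewhere let the radii and $\tau(p)$ equal $1$. Then for every polynomial $f$ and scalar $u\in L^2$,
\[
\E|f\,Pu|^2\le\E\big[(\E_\cP|f_\tau|^2)\,|u|^2\big],
\]
where $\E_\cP$ averages over the variables in $\cP$.
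\end{lemma}

\begin{proof}
Again one variable suffices. Write $f=b_0+f_1$ and $Pu=u_0+u_1$, where $f_1=\sum_{v\ge1}b_vz^v$ and $u_0=\E u$. Put $e_1=\|f_1\|_\infty$ and $e_2=\|u_1\|_2$, so that $(1+2\sigma)e_2^2\le\|u-u_0\|_2^2$. We have $fPu=b_0u_0+w$ with $w=b_0u_1+f_1Pu$. Here $|\E w|\le e_1e_2$ and $\|w\|_2\le|b_0|e_2+e_1\|u\|_2$. Therefore
\begin{align*}
\|fPu\|_2^2&\le|b_0|^2(|u_0|^2+e_2^2)+4|b_0|e_1e_2\|u\|_2+e_1^2\|u\|_2^2\\
&\le|b_0|^2\big(|u_0|^2+(1+2\sigma)e_2^2\big)+(1+2/\sigma)e_1^2\|u\|_2^2\\
&\le\big(|b_0|^2+3e_1^2/\sigma\big)\|u\|_2^2 .
\end{align*}
By Cauchy--Schwarz, $e_1^2\le(\tau^2-1)^{-1}\sum_{v\ge1}\tau^{2v}|b_v|^2$. Since $\tau^2-1\ge3/\sigma$, the lemma follows.
\end{proof}

We say that a probability measure $\mu$ on the torus has \emph{level} $N$ if $\E_\mu X(m)\overline{X(n)}=\mathbf 1_{m=n}$ for $m,n\le N$. The law of a random character modulo $T$, on primes not dividing $T$, has level $T$. For characters this observation replaces the next lemma, and nothing else changes.

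\begin{lemma}\label{Level}
Let $0<q\le1$, $x\le T^{1-\eps}$ and $f=\sum_{n\le x}a_nX(n)$. There are measures $\mu_\pm$ of level $T^{1-\eps/2}$ such that, uniformly in $a$ as $T\to\infty$,
\[
(1-o(1))\E_{\mu_-}|f|^{2q}\le M_{2q}(a;T)\le(1+o(1))\E_{\mu_+}|f|^{2q}.
\]
\end{lemma}

\begin{proof}
Put $N=T^{1-\eps/2}$ and $N'=T^{1-\eps/4}$. Fix a Schwartz function $\phi\ge0$ of integral $1$ such that $\int\phi(t)e^{-iyt}dt=0$ for $|y|\ge1$. Let $w_\pm$ be the convolution of $\phi(t/N)/N$ with the indicator of $[T\mp N',2T\pm N']$. Let $\mu_\pm$ be the law of $(p^{-it})_p$ when $t$ has density $w_\pm/(T\pm2N')$. These measures have level $N$, because $|\log(m/n)|\ge1/N$ for distinct $m,n\le N$.

The upper bound holds since $w_+\ge1-o(1)$ on $[T,2T]$. For the lower bound, note that $w_-\le1$ and that its integral outside $[T,2T]$ is $O(1)$. So $\E_{\mu_-}|f|^{2q}\le(1+o(1))M_{2q}+O(\|f\|_\infty^{2q}/T)$. By \eqref{MVT},
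\[
\|f\|_\infty^2\le x\sum|a_n|^2\ll xM_2\le x\|f\|_\infty^{2-2q}M_{2q},
\]
so the error term is $o(M_{2q})$.
\end{proof}

We end with a standard estimate, keeping track of its uniformity.

\begin{lemma}\label{Sums}
Let $h$ be multiplicative, with $|h(n)|\le Bn^{1/30}$ and $|h(p)|\le\Lambda$, where $\Lambda\ge1$. For $1\le y\le x$ and $0\le b\le1$,
\[
\sum_{\substack{m\le x\\ p\mid m\Rightarrow p>y}}\frac{|h(m)|^2}{m}\Big(\frac mx\Big)^b
\ll_B\frac{\Lambda^2}{1+b\log x}\exp\Big(\sum_{y<p\le x}\frac{|h(p)|^2}{p}\Big).
\]
\end{lemma}

\begin{proof}
Without the factor $(m/x)^b$, the sum is at most an Euler product, which is $O_B(1)$ times the exponential. This settles the case $b\log x\le1$, and also the terms $m\le\sqrt x$ in general. In the other terms we insert $1\le2\sum_{p^v\|m}\log p^v/\log x$ and write $m=p^vm'$. With $z=x/m'$, Chebyshev's bound gives
\[
\sum_{p^v\le z}\frac{|h(p^v)|^2\log p^v}{p^v}\Big(\frac{p^v}{z}\Big)^b\ll_B\frac{\Lambda^2}{b}.
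\]
The sum over $m'$ is again bounded by the Euler product.
\end{proof}

\section{From moments to random Poisson integrals}

Let $f=\sum_{n\le x}a_nX(n)$ and $0<q<1$. We work on the torus indexed by the primes that divide some $n$ with $a_n\neq0$. Our first step is a pair of sieve inequalities.

\begin{proposition}\label{Sieve}
Let $J$ be a self-adjoint contraction on real $L^2$ with $J1=1$. Suppose that every $Ju$ is a linear combination of the $X(m)\overline{X(n)}$ with $m,n\le Y$. Let $F\ge0$ be a bounded function such that, for all $u$,
\begin{equation}\label{Domination}
\E|fJu|^2\le\E[F^2u^2],\qquad\E|f^2Ju|^2\le\E[F^4u^2].
\end{equation}
If $\mu$ has level $xY^2$, then $\E_\mu|f|^{2q}\le\E F^{2q}$. If $\mu$ has level $x^2Y^2$, then with $G=J(|f|^2)$ we have
\[
\E_\mu|f|^{2q}\ge\big(\E|G|^q\big)^{2/q}\big(\E F^{2q}\big)^{1-2/q}.
\]
\end{proposition}

\begin{proof}
We may assume that $F$ is bounded away from $0$, by adding a constant that tends to $0$ at the end. For $s>0$ and real $w$, completing the square shows that
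\[
2|f|^2w-s|f|^2w^2-|f|^4w^2\ \le\ \frac{|f|^2}{s+|f|^2}\ \le\ (1-w)^2+\frac{|f|^2w^2}{s}.
\]
Take $w=Ju$. At the stated levels, each outer expression has the same mean under $\mu$ as under Haar measure.

On the right we choose $u=s/(s+F^2)$. Since $1-w=J(1-u)$, \eqref{Domination} gives
\[
\E_\mu\frac{|f|^2}{s+|f|^2}\le\E\Big[(1-u)^2+\frac{F^2u^2}{s}\Big]=\E\frac{F^2}{s+F^2}.
\]
On the left we choose $u=G/(sF^2+F^4)$, and obtain
\[
\E_\mu\frac{|f|^2}{s+|f|^2}\ge\E\big[2Gu-(sF^2+F^4)u^2\big]=\E\Big[\frac{G^2}{F^4}\cdot\frac{F^2}{s+F^2}\Big].
\]
Now integrate over $s$, using
\[
y^q=\frac{\sin\pi q}{\pi}\int_0^\infty\frac{y}{s+y}\,s^{q-1}ds .
\]
We find that $\E[G^2F^{2q-4}]\le\E_\mu|f|^{2q}\le\E F^{2q}$. The lower bound follows from H\"older's inequality $\E|G|^q\le(\E[G^2F^{2q-4}])^{q/2}(\E F^{2q})^{1-q/2}$.
\end{proof}

We next construct $J$ and $F$. Let $0<\gamma\le1/8$ and let $j_0\ge1$ be an integer. For $j\ge0$ put
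\[
\cP_j=\Big\{p:2^{-j-1}<\frac{\log p}{\log T}\le2^{-j}\Big\},\quad
\sigma_j=2^{-\gamma j},\quad\delta_j=\exp(-\sigma_j2^{j/2}).
\]
Write $\E_j$ for the average over the variables in $\cP_j$. For $j<j_0$ set $J_j=P_j=\E_j$. For $j\ge j_0$ let $P_j$ be the Poisson operator with radius $e^{-2\sigma_j}$ on $\cP_j$ and radius $1$ elsewhere. Let $J_j$ be $P_j$ followed by deletion of all monomials with $\sum_{p\in\cP_j}|v_p|>2^{j/2}$.

The operator $J=\prod_jJ_j$ is a Fourier multiplier whose symbol is even and takes values in $[0,1]$. Since $\sum_{j\ge j_0}2^{-j}2^{j/2}\le4\cdot2^{-j_0/2}$, it meets the conditions on $J$ in Proposition \ref{Sieve} with
\begin{equation}\label{Length}
Y=T^{4\cdot2^{-j_0/2}}.
\end{equation}

Let $S$ run over the subsets of the finite set $\{j\ge j_0:\cP_j\ne\emptyset\}$, and define
\[
\delta_S=\prod_{j\in S}\delta_j,\qquad\Theta=\sum_S\delta_S,\qquad Q_S=\prod_{j\in S}\E_j\prod_{j\notin S}P_j .
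\]
Let $\tau_S(p)=2/\sqrt{\sigma_j}$ if $p\in\cP_j$ with $j\in S$, and $\tau_S(p)=1$ otherwise.

\begin{proposition}\label{Majorant}
The inequalities \eqref{Domination} hold with
\[
F^2=\Theta\sum_S\big(\delta_S\,Q_S|f_{\tau_S}|^4\big)^{1/2}.
\]
Moreover, $G=J(|f|^2)$ satisfies
\[
\E|G|^q\ge\E|f|^{2q}-\sum_{S\ne\emptyset}\delta_S^q\,\E\big[(Q_S|f|^4)^{q/2}\big].
\]
\end{proposition}

\begin{proof}
Let $\phi$ be any polynomial. Since $|P_ju|^2\le P_j|u|^2$ and $P_j$ is self-adjoint,
\begin{equation}\label{Jensen}
\E|\phi P_ju|^2\le\E\big[(P_j|\phi|^2)u^2\big].
\end{equation}
For $j\ge j_0$ put $R_j=P_j-J_j$. Then $R_j=P_j'R_j'$, where $P_j'$ has radius $e^{-\sigma_j}$ on $\cP_j$, and $R_j'$ is a multiplier in the variables of $\cP_j$ of norm at most $\delta_j$. We apply Lemma \ref{Tail} to $R_j'u$. The resulting weight does not depend on the variables of $\cP_j$, so
\[
\E|\phi R_ju|^2\le\delta_j^2\,\E\big[(\E_j|\phi_{\tau_{\{j\}}}|^2)u^2\big].
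\]
Using the triangle inequality and $(y+\delta z)^2\le(1+\delta)(y^2+\delta z^2)$, we deduce that
\[
\E|\phi J_ju|^2\le(1+\delta_j)\,\E\Big[\big(P_j|\phi|^2+\delta_j\E_j|\phi_{\tau_{\{j\}}}|^2\big)u^2\Big].
\]
The new weight is a sum of squared norms of polynomials. We may therefore repeat the argument for each non-empty block, using \eqref{Jensen} alone when $j<j_0$. This gives
\[
\E|\phi Ju|^2\le\Theta\sum_S\delta_S\,\E\big[(Q_S|\phi_{\tau_S}|^2)u^2\big].
\]
Taking $\phi=f^2$ gives the second inequality in \eqref{Domination}. Taking $\phi=f$ gives the first, since $\delta_S\le1$ and $Q_S|f_{\tau_S}|^2\le(Q_S|f_{\tau_S}|^4)^{1/2}$.

For the last claim, expand
\[
G=\sum_S(-1)^{|S|}G_S,\qquad G_S=\Big(\prod_{j\in S}R_j\prod_{j\notin S}P_j\Big)|f|^2 .
\]
Concavity gives $\E G_\emptyset^q\ge\E|f|^{2q}$. The mean of $G_S^2$ over the blocks in $S$ is at most $\delta_S^2Q_S|f|^4$, so $\E|G_S|^q\le\delta_S^q\E[(Q_S|f|^4)^{q/2}]$. The claim follows from the subadditivity of $y\mapsto y^q$.
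\end{proof}

\section{Upper and lower bounds for moments: Proof of Theorem \ref{Main}}

From now on we write $M=M_{2q}(a;T)$, $\Psi=\Psi_{2q}(a)$ and $\Phi(\nu)=\Psi_{2q}(a\lambda_\nu)$. By Lemma \ref{Convex}, $\Phi$ is non-decreasing.

\begin{proof}[Proof of Theorem \ref{Main}]
Replacing $(f,q,x)$ by $(f^{\lceil q\rceil},q/\lceil q\rceil,x^{\lceil q\rceil})$ preserves $M$ and $\Psi$. It does not increase $Z$, since twisting commutes with taking powers. So we may assume that $q\le1$, and by \eqref{MVT} that $q<1$.

Let $C$ and $\beta$ be given by Lemma \ref{Noise} for the exponent $q/2$, and set
\[
\gamma=\frac1{8A},\qquad c=\beta\gamma,\qquad\omega=\Big(\frac{\log x}{\log T}\Big)^c,\qquad\nu_j=\frac{8C}{\sigma_j}.
\]
Let $\kappa\ge\kappa_0$, where $\kappa_0=\kappa_0(q,A,\eps)$ is large, and let $j_0$ be the least integer with $\nu_{j_0}\ge\kappa$. Then $\kappa\ge4C/\sigma_{j_0}$, and \eqref{Length} gives $Y\le T^{\eps/4}$. The measures in Lemma \ref{Level} thus have level $xY^2$ in case (i), and level $x^2Y^2$ in case (ii).

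Applying Lemma \ref{Noise} to $f_{\tau_S}^2$, we get $\E[(Q_S|f_{\tau_S}|^4)^{q/2}]\le\E|f_\lambda|^{2q}$, where for $p\in\cP_j$
\[
\lambda(p)\le
\begin{cases}
1+C&\text{if }j<j_0,\\
1+2C\sigma_j^\beta&\text{if }j\ge j_0\text{ and }j\notin S,\\
4C\sigma_j^{-1/2}&\text{if }j\in S.
\end{cases}
\]
For these primes $\omega\ell(p)=(\log p/\log T)^c\ge\sigma_j^\beta/2$. Hence $\lambda(p)\le\lambda_{\omega\kappa}(p)$ in the first two cases. In the third case $\lambda(p)\le\lambda_{\omega\nu_j}(p)$, since $\beta\le1/2$. By Lemma \ref{Convex} and the definition of $Z$,
\[
\E\big[(Q_S|f_{\tau_S}|^4)^{q/2}\big]\le
\begin{cases}
\Phi(\omega\kappa)&\text{if }S=\emptyset,\\
Ze^{\nu_j^A}\Psi&\text{if }\max S=j.
\end{cases}
\]
The same argument gives these bounds with $f$ in place of $f_{\tau_S}$.

We have $\delta_j\le\exp(-2^{3j/8})$, whereas $\kappa^A\le\nu_j^A=(8C)^A2^{j/8}$ for $j\ge j_0$. For large $\kappa_0$ it follows that
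\[
\sum_{S\ne\emptyset}\delta_S^{q/2}e^{\nu_{\max S}^A}
\le\prod_{j\ge j_0}(1+\delta_j^{q/2})\sum_{j\ge j_0}\delta_j^{q/2}e^{\nu_j^A}\le\tfrac14e^{-\kappa^A}.
\]
In particular $\Theta-1\le\frac14e^{-2\kappa^A}$. Put $R=Ze^{-\kappa^A}\Psi$. Since $\Phi(\omega\kappa)\le Ze^{\kappa^A}\Psi$, Proposition \ref{Majorant} yields
\[
\E F^{2q}\le\Theta\big(\Phi(\omega\kappa)+R/4\big)\le\Phi(\omega\kappa)+R,\qquad\E|G|^q\ge\Psi-R .
\]
Proposition \ref{Sieve} and Lemma \ref{Level} now give, for $x\le T^{1-\eps}$,
\begin{equation}\label{Upper}
M\le(1+o(1))\big(\Phi(\omega\kappa)+R\big).
\end{equation}
If $x\le T^{1/2-\eps}$ and $R\le\Psi$, they also give
\begin{equation}\label{Lower}
M\ge(1-o(1))(\Psi-R)^{2/q}\big(\Phi(\omega\kappa)+R\big)^{1-2/q}.
\end{equation}

Part (i) is \eqref{Upper} with $\kappa=\kappa_0$. For (ii) take $\kappa^A=\kappa_0^A+\log 2Z$. Then $R\le\Psi/2$ and $\Phi(\omega\kappa)\ll Z^2\Psi$, so \eqref{Lower} gives the claim.

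For (iii) take $\eps=1/4$ and $\kappa=\omega^{-1/2}$. The hypothesis says that $\log3Z=o(\kappa)$, so $R=o(\Psi)$. For $0\le y\le1$ we have $1+y/\kappa\le(1+2y)^{1/\kappa}$. Lemma \ref{Convex} therefore gives
\[
\Phi(\omega\kappa)=\Phi(1/\kappa)\le\Psi^{1-1/\kappa}\Phi(2)^{1/\kappa}\le\big(Ze^{2^A}\big)^{1/\kappa}\Psi=(1+o(1))\Psi .
\]
Inserting this in \eqref{Upper} and \eqref{Lower} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Typical}]
Take $A=2$. On the support of $a$ we have $\lambda_\nu(n)\le e^{\nu K}$, so $\Phi(\nu)\le e^{2q\nu K}\Psi$ by Lemma \ref{Convex}. Thus $Z\le e^{q^2K^2}$, and Theorem \ref{Main} applies.
\end{proof}

Every $n\le x$ has $\ell(n)\le\Omega(n)\le2\log x$. The same argument therefore gives the bound $\log Z\ll(\log x)^2$ stated in the introduction.

\section{Coefficients of moderate size: Proof of Corollaries \ref{Bounded} and \ref{Euler}}

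For bounded $x$ both results follow from Corollary \ref{Typical}, so we let $x\to\infty$. Let $a$ be as in Corollary \ref{Bounded}, with $g=1$ in the first case. This includes the sequence in Corollary \ref{Euler}. Put $L=(\log\log x)^2$.

For $0\le\nu\le L$ and $p\le x$ we have $\lambda_\nu(p)\le p^{1/100}$. Let $h$ be the restriction of $g\lambda_\nu$ to integers with no prime factor above $x$. Then
\begin{equation}\label{hBounds}
\begin{gathered}
|h(n)|\le Bn^{1/48+1/100},\qquad|h(p)|\le B(1+\nu),\\
\sum_{p\le x}\frac{|h(p)|^2-|g(p)|^2}{p}\ll1+\nu^2 .
\end{gathered}
\end{equation}
We apply Lemma \ref{Sums} with $y=1$, taking $b=1$ in the first case and $b=0$ in the second. This gives $\sum|a_n\lambda_\nu(n)|^2\ll e^{O(\nu^2)}V$, and hence
\begin{equation}\label{Crude}
\Phi(\nu)\ll e^{O(\nu^2)}\Delta\Psi\qquad(0\le\nu\le L).
\end{equation}
In particular $\Delta\gg1$. We first show that larger $\nu$ can be ignored.

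\begin{proposition}\label{Truncate}
If $A\ge3$, then Theorem \ref{Main} holds for these sequences with $Z$ replaced by $Z^*=\max_{0\le\nu\le L}e^{-\nu^A}\Phi(\nu)/\Psi$.
\end{proposition}

\begin{proof}
Write $a=a'+a''$, where $a'$ is the restriction of $a$ to $\Omega(n)\le L$. Lemma \ref{Sums} also applies to $h(n)1.001^{\Omega(n)}$. For $\nu\le L$ it gives
\[
\sum|a_n''\lambda_\nu(n)|^2\ll1.001^{-2L}e^{O(\nu^2)}V(\log x)^{O(1)}.
\]
By H\"older's inequality, \eqref{MVT} and the hypothesis on $\Delta$, for every fixed $D$ we have
\[
\Psi_{2q}(a''\lambda_\nu)\ll e^{O(\nu^2)}\Psi(\log x)^{-D},\qquad M_{2q}(a'';T)\ll\Psi(\log x)^{-D}.
\]
Since $q\le1$, both $\Psi_{2q}^{1/2}$ and $M_{2q}^{1/2}$ are subadditive in the sequence. Thus $\Psi_{2q}(a')\sim\Psi$, and $e^{-\nu^A}\Psi_{2q}(a'\lambda_\nu)\ll Z^*\Psi$ for $\nu\le L$. For $\nu>L$, Lemma \ref{Convex} gives
\[
\Psi_{2q}(a'\lambda_\nu)\le(1+\nu)^{2L}\Psi_{2q}(a')\le e^{\nu^A}\Psi_{2q}(a').
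\]
So Theorem \ref{Main} applies to $a'$ with $Z\ll Z^*$. By \eqref{Crude} we have $Z^*\ll(\log x)^{O(1)}$, so the contribution of $a''$ is negligible in all three conclusions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Bounded}]
Fix a large $A$. By Proposition \ref{Truncate} it suffices to show that $Z^*\ll\Delta^{8/A}$. For bounded $\Delta$ this follows from \eqref{Crude}, so suppose that $\Delta$ is large. Put $v=(2\log\Delta)^{1/A}$ and $w=(\log\Delta)^{1/3}$, so that $v\le w\le L$.

For $v\le\nu\le L$, \eqref{Crude} gives $e^{-\nu^A}\Phi(\nu)\ll\Psi$. It also gives $\Phi(w)\le\Delta^2\Psi$. Let $d=\log(1+v)/\log(1+w)$, so that $d\le4/A$. For $0\le y\le1$ we have $1+vy\le(1+wy)^d$, because the right side is concave and equality holds at both endpoints. For $\nu\le v$, Lemma \ref{Convex} now gives
\[
\Phi(\nu)\le\Phi(v)\le\Psi^{1-d}\Phi(w)^d\le\Delta^{8/A}\Psi.\qedhere
\]
\end{proof}

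\begin{proof}[Proof of Corollary \ref{Euler}]
By \eqref{BHS} and Proposition \ref{Truncate} with $A=3$, it is enough to prove that
\begin{equation}\label{Uniform}
\Phi(\nu)\ll e^{O(\nu^2)}(\log x)^{q^2\alpha}\qquad(0\le\nu\le L).
\end{equation}
This is a version of the upper bound in \cite{GL} that is uniform in the twist.

Fix a smooth $\phi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $H$ run over the numbers $2^{-j}\log x\ge1$ with $j\ge0$. By telescoping, $\sum_{n\le x}h(n)X(n)/\sqrt n$ is the sum of the polynomials
\[
f_H=\sum_n\frac{h(n)X(n)}{\sqrt n}\,W\Big(\frac{\log(x/n)}{H}\Big)
\]
and a remainder supported on $x/e^2<n\le x$. Here $W(v)=\phi(v)-\phi(v/2)$ for $j\ge1$, and $W(v)=\phi(v)\phi(2-v)$ for $j=0$. By Lemma \ref{Sums}, the remainder has mean square $\ll e^{O(\nu^2)}(\log x)^{\alpha-1}$. This is acceptable, since $\alpha-1<q\alpha$.

Put $y=e^H$ and
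\[
\mathcal G(z)=\prod_{p\le y}\sum_{v\ge0}\frac{h(p^v)X(p)^v}{p^{v(1/2+z/H)}}\qquad(-\tfrac15\le\operatorname{Re}z\le0).
\]
Write $W(v)=\int\psi(t)e^{(it-1/10)v}dt$, where $\psi$ is a Schwartz function. Then
\[
f_H=\sum_{\substack{m\le x\\p\mid m\Rightarrow p>y}}\frac{h(m)X(m)}{\sqrt m}
\int\psi(t)\Big(\frac xm\Big)^{(it-1/10)/H}\mathcal G(it-\tfrac1{10})\,dt .
\]
Let $U=\int|\psi(t)\mathcal G(it-\frac1{10})|\,dt$. We condition on the primes up to $y$ and use H\"older's inequality and orthogonality in $m$. Lemma \ref{Sums} with $b=1/(5H)$, together with \eqref{gMean} and \eqref{hBounds}, gives
\begin{equation}\label{Piece}
\E|f_H|^{2q}\ll e^{O(\nu^2)}\Big(\frac{\log x}{H}\Big)^{q(\alpha-1)}\E U^{2q}.
\end{equation}

The $v$-th term of each Euler factor is at most $B(e^{1/5}p^{-7/15})^v$ in modulus, and $e^{1/5}2^{-7/15}<1$. For large $p$ we expand the $q$-th power of the factor and use Parseval's identity. Its $2q$-th moment is then
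\[
1+q^2\frac{|h(p)|^2}{p}\Big(1+O\Big(\frac{\log p}{H}\Big)\Big)+O(p^{-28/15}),
\]
and for bounded $p$ this estimate is trivial. Hence $\E|\mathcal G(z)|^{2q}\ll e^{O(\nu^2)}H^{q^2\alpha}$ throughout the strip. By subharmonicity the same bound holds for $\E U_k^{2q}$, where $U_k=\max_{|t-k|\le1}|\mathcal G(it-\frac1{10})|$. It therefore holds for $\E U^{2q}$, since the decay of $\psi$ gives $U^{2q}\ll\sum_{k\in\mathbb Z}(1+|k|)^{-2}U_k^{2q}$. Now \eqref{Piece} becomes
\[
\E|f_H|^{2q}\ll e^{O(\nu^2)}(\log x)^{q^2\alpha}\Big(\frac{H}{\log x}\Big)^{q(1-\alpha+q\alpha)}.
\]
The last exponent is positive. Summing the square roots of these bounds over $H$ proves \eqref{Uniform}.
\end{proof}

\section{Optimality of the ranges in Corollary \ref{Typical}}\label{Sharp}

\begin{proposition}
Let $q=1/2$, fix $c\in(0,1)$, and let $K$ be a sufficiently large constant. The upper bound in Corollary \ref{Typical} fails for $x=T$. For each fixed $\eps>0$, the lower bound fails for $x=T^{1/2+\eps}$.
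\end{proposition}

\begin{proof}
Let $x=T$ and $a_n=n^{-1/4}\max(0,1-\ell(n)/K)$. The second factor is an average of $e^{iy\ell(n)}$ against a Fej\'er kernel in $y$, and each $X(n)e^{iy\ell(n)}$ is again a Steinhaus function. By \eqref{Helson} and partial summation,
\[
\Psi_1(a)\le\E\Big|\sum_{n\le T}n^{-1/4}X(n)\Big|=o(T^{1/4}).
\]
On the other hand, $\sum_{n\le T}n^{-1/4-it}=\zeta(\frac14+it)+O(1)$ for $T\le t\le2T$, by \cite[Theorem 4.11]{Ti}. The functional equation gives $|\zeta(\frac14+it)|\asymp T^{1/4}|\zeta(\frac34+it)|$, and $\zeta(\frac34+it)$ has mean $1+o(1)$. So this sum has first moment $\gg T^{1/4}$. Also
\[
\sum_{n\le T}|n^{-1/4}-a_n|^2\le\frac1K\sum_{n\le T}\frac{\ell(n)}{\sqrt n}\ll\frac{\sqrt T}{K}.
\]
For large $K$, \eqref{MVT} now gives $M_1(a;T)\gg T^{1/4}$.

Next let $x=T^{1/2+\eps}$ and $H=T^{\eps/2}$, and fix an integer $k$. Some interval of length $H$ in $(x/2,x]$ contains a set $\mathcal A$ of $H^{1-o(1)}$ primes. We use the standard cube argument. By pigeonholing differences, there is $d$ outside any prescribed set of bounded size such that $|\mathcal A\cap(\mathcal A-d)|\ge H^{1-o(1)}$. Repeating this $k$ times, we find $2^k$ distinct primes $p_0+\sum_{j\in I}d_j$ in $\mathcal A$, indexed by $I\subset\{1,\dots,k\}$.

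Give the prime indexed by $I$ the coefficient $\prod_{j\in I}z_j$, where $|z_j|=1$, and set all other coefficients to zero. Then $\ell(n)\le1$ on the support. Since $TH^2/x^2\to0$, for $t\le2T$ we have
\[
\Big|\sum a_nn^{-it}\Big|=\prod_{j\le k}\big|1+z_je^{-itd_j/p_0}\big|+o(1).
\]
Averaging over the $z_j$ shows that some choice has $M_1(a;T)\le(4/\pi)^k+o(1)$. In the random model $\E|f|^2=2^k$ and $\E|f|^4\le2\cdot4^k$, so H\"older's inequality gives $\Psi_1(a)\ge2^{(k-1)/2}$. Since $4/\pi<\sqrt2$ and $k$ is arbitrary, the lower bound fails.
\end{proof}

\end{document}
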